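\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[ruled,lined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}

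\begin{document}

\title{The curse of dimensionality in nonparametric adaptive\\ importance sampling: a threshold at $e^{\sqrt d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An adaptive importance sampler learns a density $q_n$ from $n$ evaluations of an unnormalized target $f$ on $\bR^d$, and its weights tend to collapse when $d$ is large. We determine how much of this collapse can be prevented by adaptation when $f$ is log-concave. Up to powers of $\log d$, the smallest worst-case value of $\KL(f\|q_n)$ is $d/\log n$. The budget at which importance sampling starts to work is $\exp(d^{1/2+o(1)})$. Below it, every adaptive scheme misses almost all the mass of some target. Above it, a single scheme estimates the normalizing constant and bounded integrals of every log-concave target of polynomial scale, with no smoothness or structural assumption. In contrast, policies with one Gaussian kernel per particle need $e^{cd}$ evaluations, however their weights are tempered. We also give a gradient-free stochastic mirror descent that attains the optimal rate for $\KL(q_n\|f)$, up to logarithms. The main tool is an approximation of log-concave densities by Gaussian mixtures with polynomial means and covariances, obtained from entropic optimal transport.
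\end{abstract}

\section{Introduction}

Let $f$ be a probability density on $\bR^d$ of which only a multiple $f_u=c_ff$ can be evaluated. \textit{Adaptive importance sampling} draws each new point $X_{i+1}$ from a density $q_i$, the \textit{policy}, built from the earlier evaluations, and gives it the weight $w_{i+1}=f_u(X_{i+1})/q_i(X_{i+1})$. With a fixed policy $q$, the required sample size is roughly the exponential of
$$\KL(f\|q):=\int f\log(f/q),$$
see \cite{CD}. This is typically exponential in $d$, and with fewer points the weights collapse \cite{BBL,APSS}. Adaptation is meant to reduce the divergence, but learning the policy also costs evaluations. How many evaluations does the best adaptive sampler need in dimension $d$?

We answer this question for log-concave targets, the usual benchmark in the complexity theory of sampling. They include logistic regression posteriors under Gaussian or Laplace priors and uniform laws on convex bodies. The answer is neither polynomial nor exponential. With $n$ evaluations the divergence can be brought down to about $d/\log n$, and no further. Importance sampling succeeds once this falls below $\log n$, that is, when $\log n\approx\sqrt d$.

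\textbf{Related algorithms.} Our starting point is the MIDAS algorithm of Bianchi, Delyon, Portier and Priser \cite{BDPP}. It approximates the mirror descent step $q\mapsto q^{1-\eta}f^\eta$ by placing a kernel of weight $w_i^\eta$ at each particle, with $\eta<1$ chosen to limit weight degeneracy. They prove that the policy converges almost surely. Earlier versions appear in \cite{DHDS,DP,KP}, and recent related work includes \cite{CJD,AKW}. The guarantees of \cite{BDPP,DP,KP} concern the limit $n\to\infty$ with $d$ fixed, and the uniform rate of \cite{DP} is $n^{-2/(d+4)}$ up to a logarithm. They do not say what happens when $n=e^{o(d)}$.

A second family of methods takes the image of a Gaussian law under a transport map as the policy \cite{EM}. For log-concave targets, fitting the map is a convex problem \cite{KMMC,JCP}, and approximation rates in fixed dimension are given in \cite{BHKMS}. Our policies combine the two approaches: they are kernel mixtures whose centers are given by a map of a Gaussian vector.

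\textbf{Contribution and related results.} Theorem~\ref{th:policy} gives the minimax rate $d/\log n$ for the policy, and Theorem~\ref{th:threshold} gives the threshold $\exp(d^{1/2+o(1)})$. The lower bounds hold for every way of adapting the policy. The upper bounds hold without smoothness, sparsity or independence. Theorem~\ref{th:md} shows that the same rate governs the variational objective $\KL(q\|f)$ of \cite{BDPP}, and that a stochastic mirror descent attains it. We know of no earlier subexponential guarantee for adaptive importance sampling on this class, and of no earlier superpolynomial lower bound on it covering all policies.

In fixed dimension, log-concave density estimation is well understood \cite{KS,KDR}, but the rate $n^{-2/(d+1)}$ is uninformative for subexponential $n$. Learning a convex body to constant accuracy needs at least $e^{c\sqrt d}$ samples \cite{GR}. That bound does not settle our question, because importance sampling can succeed with a policy that is almost singular with respect to the target. The closest work in the subexponential regime is \cite{BK}, which obtains a rate $\log d/\log n$ for Lipschitz regression by Hermite expansions.

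Our proofs borrow several ideas. The covariance inequality \eqref{eq:sub} for entropic transport is due to Chewi and Pooladian \cite{CP}. The comparison of entropic and classical transport through Fisher information comes from \cite{CT,CRLVP}. We differentiate the Monge--Amp\`ere equation as in \cite{Kol}; see \cite{CK,KM} for recent uses of transport methods in convex geometry. The proof of Lemma~\ref{lem:inverse} is modelled on proofs of Pisier's $K$-convexity estimate \cite{Pis}, and our hard targets are related to Nazarov's random polytopes \cite{Naz}.

\textbf{Outline.} Section~\ref{s2} defines the schemes under study and two particular algorithms. Section~\ref{s3} contains the results and a sketch of the argument. Section~\ref{s4} discusses kernel policies and computing costs, and Section~\ref{s5} lists open questions. The Appendix contains the proofs and the results quoted from the literature.

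\section{The algorithms}\label{s2}

Throughout, $d\ge2$, $R\ge2d$ is a known scale parameter, and $L:=\log R$. The standard Gaussian density is $\gamma$. The letters $c,C$ denote positive universal constants whose values may change.

\begin{definition}\label{def:scheme}
A \emph{scheme} with budget $n$ evaluates $f_u$ at points $X_1,\dots,X_n$. At step $i+1$, using the past evaluations and its own randomness, it does one of two things. In a \emph{sampling step}, it chooses a density $q_i$, draws $X_{i+1}\sim q_i$ and sets $w_{i+1}=f_u(X_{i+1})/q_i(X_{i+1})$. In an \emph{auxiliary step}, it chooses $X_{i+1}$ freely and sets $w_{i+1}=0$. At the end it outputs a density $q_n$.
\end{definition}

Auxiliary steps allow, for instance, pilot runs of a Markov chain. If $n_s$ is the number of sampling steps, the estimates of $c_f$ and of $\mu(h):=\int hf$ are
$$\hat c_n:=\frac1{n_s}\sum_{i=1}^nw_i,\qquad \hat\mu_n(h):=\frac{\sum_{i=1}^nw_ih(X_i)}{\sum_{i=1}^nw_i}\qquad(0/0:=0).$$

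Our first algorithm uses the safe density $q_{\rm s}:=\cN(0,RI_d)$ and policies of the form
\begin{equation}\label{eq:family}
q=\frac12q_{\rm s}+\frac12\int\cN\big(\tilde m(z),\tilde\Sigma(z)\big)\,\gamma(z)\,dz.
\end{equation}
Here $\tilde m$ is a vector and $\tilde S$ a symmetric matrix of polynomials of degree at most $k$. The matrix $\tilde\Sigma(z)$ is obtained from $\tilde S(z)-\tilde m(z)\tilde m(z)^\top$ by replacing each eigenvalue below $\tau:=R^{-34}$ with $\tau$. Let $\cQ_k$ be the finite set made of $q_{\rm s}$ and of the densities \eqref{eq:family} for which all coefficients of $\tilde m,\tilde S$ in the orthonormal Hermite basis $(H_\alpha)$ lie in $R^{-k-37}\mathbb Z\cap[-R^5,R^5]$. Algorithm~\ref{alg1} applies the progressive mixture rule (see \cite{YB}) to this set.

\begin{algorithm}[ht]\caption{Importance sampling with a polynomial kernel mixture}\label{alg1}
\KwIn{Budget $n$, degree $k$}
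\nl Set $N=\lceil\log|\cQ_k|\rceil$. By auxiliary steps, generate independent $Y_1,\dots,Y_N$ whose law is within total variation $1/(NR^2)$ of $f$ (Lemma~\ref{lem:sampler})\;
\nl For $0\le j<N$, let $\hat q_j$ be the average of the $q\in\cQ_k$ with weights proportional to $\prod_{i\le j}q(Y_i)$\;
\nl Spend the remaining budget on sampling steps with $\hat q=\frac1N\sum_{j<N}\hat q_j$, and output $q_n=\hat q$\;
\end{algorithm}

The second algorithm is a composite stochastic mirror descent \cite{DSST} in the Hilbert space $L^2(\gamma;\bR^d)$. Let $\Pi_k$ be the projection on polynomials of degree at most $k$, with kernel $\mathsf k(z,z')=\sum_{|\alpha|\le k}H_\alpha(z)H_\alpha(z')$. Let $\mathcal C_k$ be the set of gradients $T$ of convex functions such that
$$\|T\|_{L^8(\gamma)}\le C_0R,\qquad\|T-\Pi_kT\|_{L^2(\gamma)}\le R^{-2},$$
where $C_0$ is the constant in (T6) of Appendix~\ref{app:tech}. For $Z\sim\gamma$, let $\cE(T)$ be minus the differential entropy of $T(Z)$. With bandwidth $b:=R^{-3}$, the policy attached to $T$ is $q_T:=\int\cN(T(z),b^2I_d)\gamma(z)dz$.

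\begin{algorithm}[ht]\caption{Mirror descent on the kernel centers}\label{alg2}
\KwIn{Budget $n$, degree $k=\lfloor\log n/(8L)\rfloor$, learning rate $\eta=n^{-1/2}$}
\nl Evaluate $f_u(0)$ and set $T_0(z)=z$\;
\nl\For{$i\leftarrow0$ \KwTo $n-2$}{
\nl draw independent $Z,\xi\sim\gamma$ and set $X=T_i(Z)+b\xi$, so that $X\sim q_{T_i}$\;
\nl $G_i\leftarrow b^{-1}\log\big(f_u(0)/f_u(X)\big)\,\mathsf k(Z,\cdot)\,\xi$\;
\nl $T_{i+1}\leftarrow\arg\min_{T\in\mathcal C_k}\big\{\ps{G_i,T}+\cE(T)+\|T-T_i\|^2/(2\eta)\big\}$\;}
\nl Output $q_n=\frac1n\sum_{i<n}q_{T_i}$\;
\end{algorithm}

\section{Main results}\label{s3}

\subsection{Optimal rate and threshold}

\begin{assumption}\label{hyp:lc}
The target is $f=e^{-V}$ with $V:\bR^d\to(-\infty,+\infty]$ convex. Moreover $\int|x|^2f(x)dx\le R$, and $f(x)\ge e^{-R}\sup f$ whenever $|x|\le1/R$.
\end{assumption}

The last two conditions give a rough location and scale. Every isotropic (centered, with identity covariance) log-concave density satisfies them with $R=Cd$, by \cite[Theorem~5.14]{LV07}.

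\begin{theorem}\label{th:policy}
For $2\le n\le e^{d/14}$,
$$c\,\frac d{\log n}\le\inf\,\sup\,\bE\KL(f\|q_n)\le CL^7\frac d{\log n},$$
where the infimum is over schemes with budget $n$ and the supremum is over all $f_u$ whose normalization satisfies Assumption~\ref{hyp:lc}.
\end{theorem}

\begin{theorem}\label{th:threshold}\
\begin{enumerate}[i)]
\item Let $2\le n\le e^d$. For a suitable degree $k$ depending only on $n$ and $R$, Algorithm~\ref{alg1} satisfies, under Assumption~\ref{hyp:lc} and for all measurable $h$ with $|h|\le1$,
$$\bE\Big|\frac{\hat c_n}{c_f}-1\Big|+\bE\big|\hat\mu_n(h)-\mu(h)\big|\le CL^7\frac d{\log^2n}.$$
\item For every scheme with budget $2\le n\le e^{c\sqrt d}$, there is a target satisfying Assumption~\ref{hyp:lc} such that
$$\bP\Big(\sum_{i=1}^nw_i>e^{-c\sqrt d}\,c_f\Big)\le e^{-c\sqrt d}.$$
\end{enumerate}
\end{theorem}

For $R=d^{O(1)}$, the smallest budget at which $\hat c_n$ can reach a fixed relative accuracy on the whole class is therefore $\exp(d^{1/2+o(1)})$. Part ii) bounds the sum of the weights. It thus also applies to any convex combination of them, and to the estimate $\sum_if_u(X_i)/\sum_jq_j(X_i)$ of multiple importance sampling.

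For the reverse divergence we add a growth condition.

\begin{assumption}\label{hyp:lip}
$V$ is finite and $|V(x)-V(y)|\le R(1+|x|+|y|)\,|x-y|$ for all $x,y$.
\end{assumption}

\begin{theorem}\label{th:md}
Under Assumptions~\ref{hyp:lc} and~\ref{hyp:lip}, for $R^C\le n\le e^d$, Algorithm~\ref{alg2} satisfies
$$\bE\KL(q_n\|f)\le CL^2\frac d{\log n}.$$
Every scheme with budget $2\le n\le e^{d/14}$ has $\bE\KL(q_n\|f)\ge cd/\log n$ for some such target.
\end{theorem}

\subsection{Sketch of the proof}

The upper bounds in Theorems~\ref{th:policy} and~\ref{th:threshold} rest on the following result. Its dependence on $\kappa$ is logarithmic, so a very slight smoothing makes it applicable to any target satisfying Assumption~\ref{hyp:lc}.

\begin{theorem}\label{th:structure}
Let $f=e^{-V}$ be isotropic, with $V$ smooth and $\kappa^{-1}I_d\preceq\nabla^2V\preceq\kappa I_d$ for some $\kappa\ge2d$. Let $\delta\in[1/\kappa,1/2]$. There is a coupling of $X\sim\gamma$ and $Y\sim f$ with the following property. Let $Z=\sqrt{1-\delta}\,X+\sqrt\delta\,\xi$, where $\xi\sim\gamma$ is independent of $(X,Y)$. Then $\Cov(Y|Z)\succeq I_d/(6\kappa^2)$ and
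$$\bE\KL\Big(\Law(Y|Z)\,\Big\|\,\cN\big(\bE[Y|Z],\Cov(Y|Z)\big)\Big)\le C\,\delta d\log^5\kappa.$$
\end{theorem}

Because of the noise $\xi$, the conditional moments of $Y$ given $Z$ are very close to polynomials of degree $k\approx1/\delta$. Hence $f$ is within divergence about $d/k$ of a mixture described by $d^{O(k)}$ numbers, and these can be learned from $n=d^{O(k)}$ evaluations.

The coupling is the entropic optimal coupling with regularization $\eps\approx\delta$. It has the property that $\Cov(Y|X)$ is $\eps$ times the Jacobian of $\bE[Y|X]$. The log-determinant of this covariance is therefore an entropy, and log-concavity bounds it. Two estimates remain. One is an upper bound on the mutual information of $X$ and $Y$ that is exact up to about $\eps d$. The other is a tail bound on the Jacobian, which we derive from a spectral gap of the coupling.

For the lower bounds, we split the coordinates into blocks of size about $\log n$. On each block we perturb the Gaussian potential by a random field that preserves convexity and that $n$ evaluations leave mostly unexplored. Each of the $d/\log n$ blocks then costs a constant factor in Hellinger affinity.

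\subsection{Density estimation}

The same rate holds when independent observations replace evaluations.

\begin{coro}\label{cor:density}
Let $R\le n\le e^{cd}$. The minimax risk $\bE\KL(f\|\hat f)$ of estimating a density satisfying Assumption~\ref{hyp:lc} from $n$ independent observations lies between $cd/\log n$ and $CL^7d/\log n$.
\end{coro}

\section{Practical considerations}\label{s4}

\subsection{Kernel policies}

The mixtures \eqref{eq:family} have a continuum of components. One Gaussian kernel per particle is not enough to reach the threshold, even with freely chosen covariance matrices.

\begin{prop}\label{prop:kernel}
For every density $q_0$ there is a target satisfying Assumption~\ref{hyp:lc} with the following property. If $2\le n\le e^{cd}$ and each policy is a mixture of $q_0$ and at most $n$ Gaussian densities, then $\bP(\sum_{i\le n}w_i>e^{-cd}c_f)\le e^{-cd}$.
\end{prop}

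This covers MIDAS with a Gaussian kernel and its subsampled version, for all learning rates, step sizes and bandwidths.

\subsection{Computing cost}

Our upper bounds count evaluations of $f_u$, not arithmetic operations. Algorithm~\ref{alg1} sums over a very large set, Algorithm~\ref{alg2} solves an infinite-dimensional convex problem at each step, and the constants are not optimized. Annealing with Markov moves estimates $c_f$ with polynomially many evaluations \cite{LV06}. Its estimate is not an average of ratios $f_u/q_i$, so Theorem~\ref{th:threshold} gives a superpolynomial separation between the two families of methods.

\section{Possible extensions}\label{s5}

We do not know whether the threshold can be reached in total running time $\exp(d^{1/2+o(1)})$, nor what the exact power of $L$ is. We rely on the bound of \cite{Kla} for the Poincar\'e constant. The recent proof of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL}) turns $L^7$ into $L^6$ with no other change. Theorem~\ref{th:threshold}~ii) concerns the unnormalized weights, and we claim no lower bound for $\hat\mu_n(h)$. Finally, the lower bounds apply to any larger class of targets, but the upper bounds use convexity, and their extension to multimodal targets is open.

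\begin{thebibliography}{99}\small
\bibitem{AKW} C. Aeckerle-Willems, I. Klebanov, S. Weissmann. Error bounds for importance sampling with estimated proposal distributions. arXiv:2605.19989.
\bibitem{APSS} S. Agapiou, O. Papaspiliopoulos, D. Sanz-Alonso, A. Stuart. Importance sampling: intrinsic dimension and computational cost. \emph{Statist. Sci.}, 2017.
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2008.
\bibitem{BHKMS} R. Baptista, B. Hosseini, N. Kovachki, Y. Marzouk, A. Sagiv. An approximation theory framework for measure-transport sampling algorithms. arXiv:2302.13965.
\bibitem{BBL} T. Bengtsson, P. Bickel, B. Li. Curse-of-dimensionality revisited: collapse of the particle filter in very large scale systems. \emph{IMS Collections}, 2008.
\bibitem{BDPP} P. Bianchi, B. Delyon, F. Portier, V. Priser. Stochastic mirror descent for nonparametric adaptive importance sampling. arXiv:2409.13272.
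\bibitem{BK} P. Bizeul, B. Klartag. Entropy and learning of Lipschitz functions under log-concave measures. arXiv:2509.10355.
\bibitem{BKL} P. Bizeul, B. Klartag, J. Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.
\bibitem{Caf} L. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.}, 2000.
\bibitem{CD} S. Chatterjee, P. Diaconis. The sample size required in importance sampling. \emph{Ann. Appl. Probab.}, 2018.
\bibitem{CK} Y. Chen, B. Klartag. Digesting the proof of the sharp thin-shell inequality. arXiv:2607.23307.
\bibitem{CJD} A. Cherradi, Y. Janati, A. Durmus, S. Le Corff, Y. Petetin, J. Stoehr. Entropic mirror Monte Carlo. arXiv:2602.03165.
\bibitem{CP} S. Chewi, A.-A. Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. \emph{C. R. Math.}, 2023. arXiv:2203.04954.
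\bibitem{CRLVP} L. Chizat, P. Roussillon, F. L\'eger, F.-X. Vialard, G. Peyr\'e. Faster Wasserstein distance estimation with the Sinkhorn divergence. \emph{NeurIPS}, 2020.
\bibitem{CT} G. Conforti, L. Tamanini. A formula for the time derivative of the entropic cost and applications. \emph{J. Funct. Anal.}, 2021.
\bibitem{CF} D. Cordero-Erausquin, A. Figalli. Regularity of monotone transport maps between unbounded domains. \emph{Discrete Contin. Dyn. Syst.}, 2019.
\bibitem{DHDS} B. Dai, N. He, H. Dai, L. Song. Provable Bayesian inference via particle mirror descent. \emph{AISTATS}, 2016.
\bibitem{DP} B. Delyon, F. Portier. Safe adaptive importance sampling: a mixture approach. \emph{Ann. Statist.}, 2021.
\bibitem{DSST} J. Duchi, S. Shalev-Shwartz, Y. Singer, A. Tewari. Composite objective mirror descent. \emph{COLT}, 2010.
\bibitem{DFK} M. Dyer, A. Frieze, R. Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{J. ACM}, 1991.
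\bibitem{EM} T. El Moselhy, Y. Marzouk. Bayesian inference with optimal maps. \emph{J. Comput. Phys.}, 2012.
\bibitem{GR} N. Goyal, L. Rademacher. Learning convex bodies is hard. \emph{COLT}, 2009.
\bibitem{JCP} Y. Jiang, S. Chewi, A.-A. Pooladian. Algorithms for mean-field variational inference via polyhedral optimization in the Wasserstein space. arXiv:2312.02849.
\bibitem{KS} A. Kim, R. Samworth. Global rates of convergence in log-concave density estimation. \emph{Ann. Statist.}, 2016.
\bibitem{KMMC} S. Kim, D. Mesa, R. Ma, T. Coleman. Tractable fully Bayesian inference via convex optimization and optimal transport theory. arXiv:1509.08582.
\bibitem{KM} C. Kipp, E. Milman. A simple proof of the Slicing Theorem via Gaussian transport. arXiv:2611.41211.
\bibitem{Kla} B. Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inven. Anal.}, 2023.
\bibitem{Kol} A. Kolesnikov. Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures. \emph{Discrete Contin. Dyn. Syst.}, 2014.
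\bibitem{KP} A. Korba, F. Portier. Adaptive importance sampling meets mirror descent: a bias-variance tradeoff. \emph{AISTATS}, 2022.
\bibitem{KDR} G. Kur, Y. Dagan, A. Rakhlin. Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.
\bibitem{LV06} L. Lov\'asz, S. Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. \emph{FOCS}, 2006.
\bibitem{LV07} L. Lov\'asz, S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 2007.
\bibitem{Naz} F. Nazarov. On the maximal perimeter of a convex set in $\bR^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} 1807, 2003.
\bibitem{Pis} G. Pisier. \emph{The Volume of Convex Bodies and Banach Space Geometry}. Cambridge University Press, 1989.
\bibitem{YB} Y. Yang, A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.}, 1999.
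\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Notation}

We write $\sH$ for differential entropy, $\sI$ for mutual information and $\sJ$ for Fisher information. On matrices, $\|\cdot\|$ and $\ps{\cdot,\cdot}$ are the Frobenius norm and inner product, $A+t$ means $A+tI_d$, and $A_+$ is the positive part. For $\rho\in[0,1]$, set $P_\rho g(z):=\bE g(\rho z+\sqrt{1-\rho^2}\,\xi)$ with $\xi\sim\gamma$. The labels (T1)--(T9) refer to Appendix~\ref{app:tech}. We use the elementary bound
\begin{equation}\label{eq:logplus}
\textstyle\int f\log_+(f/q)\le\KL(f\|q)+1.
\end{equation}

\subsection{Proof of Theorem~\ref{th:structure}}

Let $\ell:=\log\kappa$, let $C_P$ be the Poincar\'e constant of $f$, and let $\lambda:=1+\sqrt{2C_P}$. By (T4), $\lambda^2\le C\ell$.

\textbf{Step 1: The coupling.} For $\eps\in(0,1]$, let $(X,Y)$ be the entropic coupling of (T2), with potentials $\phi,\psi$ and mutual information $\sI_\eps$. Set
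$$m:=\nabla\phi,\qquad A:=\nabla^2\phi,\qquad B:=\nabla^2\psi.$$
Then $\bE[Y|X]=m(X)$, $\Cov(Y|X)=\eps A(X)$ and $\Cov(X|Y)=\eps B(Y)$. The negative log-density of $X$ given $Y$ has Hessian $W:=I_d+A/\eps$, and that of $Y$ given $X$ has Hessian $\nabla^2V+B/\eps$. By (T1), $\eps B\preceq I_d$, and then
\begin{equation}\label{eq:crude}
(\eps\kappa+1/\eps)^{-1}I_d\preceq A\preceq(\kappa/\eps)I_d.
\end{equation}
Also by (T1), $A(X)\preceq\bE[B(Y)^{-1}|X]$ and $B(Y)^{-1}\preceq\bE[A(X)|Y]+\eps$. Hence, if $X'$ is a conditionally independent copy of $X$ given $Y$,
\begin{equation}\label{eq:sub}
A(X)\preceq\bE[A(X')|X]+\eps.
\end{equation}

\textbf{Step 2: An upper bound on $A$.} The following is proved in Section~\ref{sec:tail}.

\begin{prop}\label{prop:tail}
We have $\lambda^{-1}I_d\preceq\bE[YX^\top]=\bE A(X)\preceq I_d$. For every $t\ge2$,
$$\bE\|(A(X)-t)_+\|^2\le2\lambda d\,e^{-(t-2)/\lambda}.$$
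\end{prop}

\textbf{Step 3: An entropy bound.} Let $\rho\in(0,1]$ and $Z=\rho X+\sqrt{1-\rho^2}\,\xi$. Put $\bar m:=P_\rho m$ and $\bar A:=P_\rho A$, so that $\bar m(Z)=\bE[Y|Z]$ and $\bar A(Z)=\bE[A(X)|Z]$. From now on $m,A$ are evaluated at $X$ and $\bar m,\bar A$ at $Z$. The map $\bar m$ is a diffeomorphism with Jacobian $\rho\bar A$. Nonnegativity of the divergence and convexity of $V$ give
$$\sH(\gamma)+d\log\rho+\bE\log\det\bar A=\sH(\bar m(Z))\le\bE V(\bar m(Z))\le\bE V(Y)=\sH(f).$$
Define
$$D:=\tfrac12\bE\log\det(2\pi e\eps\bar A)-\sH(Y|X),\qquad r(\eps):=\sI_\eps+\tfrac d2\log(2\pi e\eps)-\tfrac12\big(\sH(f)+\sH(\gamma)\big).$$
Since $\sH(Y|X)=\sH(f)-\sI_\eps$, we obtain
\begin{equation}\label{eq:D}
D\le r(\eps)+\tfrac d2\log(1/\rho).
\end{equation}
Gaussian laws maximize entropy at fixed covariance, so $\sH(Y|X)\le\frac12\bE\log\det(2\pi e\eps A)$. Therefore
\begin{equation}\label{eq:gap}
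\bE\log\det\bar A-\bE\log\det A\le2D.
\end{equation}
Taking $\rho=1$ in \eqref{eq:D} and \eqref{eq:gap} shows that $r\ge0$.

\textbf{Step 4: Choice of $\eps$.} The following is proved in Section~\ref{sec:info}.

\begin{prop}\label{prop:info}
$\int_0^\delta r(\eps)\,d\eps\le C\lambda\ell^3d\,\delta^2$.
\end{prop}

Since $r\ge0$, we can fix $\eps\in[\delta/2,\delta]$ with $r(\eps)\le C\lambda\ell^3d\delta$. Take $\rho=\sqrt{1-\delta}$. By \eqref{eq:D} and \eqref{eq:crude},
\begin{equation}\label{eq:Dbound}
D\le C\lambda\ell^3d\delta,\qquad(3\kappa)^{-1}I_d\preceq A,\bar A\preceq2\kappa^2I_d.
\end{equation}
In particular $\Cov(Y|Z)\succeq\eps\bar A\succeq I_d/(6\kappa^2)$.

\textbf{Step 5: $A$ is close to $\bar A$.} Let $\Delta:=A-\bar A$, and let $\nu_1,\dots,\nu_d$ be the eigenvalues of $\bar A^{-1/2}A\bar A^{-1/2}$. We have $\bE\sum_a\nu_a=d$, and
$$\nu-1-\log\nu\ge(\sqrt\nu-1)^2\ge\frac{(\nu-1)^2}{2(\nu+1)}\qquad(\nu>0).$$
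Thus \eqref{eq:gap} gives
$$\bE\tr\big(\bar A^{-1}\Delta(A+\bar A)^{-1}\Delta\big)=\bE\sum_a\frac{(\nu_a-1)^2}{\nu_a+1}\le4D.$$
Let $\Lambda:=3+8\lambda\ell$. On the event $\{A,\bar A\preceq\Lambda I_d\}$ we have $I_d\preceq2\Lambda(A+\bar A)^{-1}$. The map $A\mapsto\|(A-t)_+\|^2$ is convex, so the tail bound of Proposition~\ref{prop:tail} also holds for $\bar A$. With $t=\Lambda-1$, it shows that the complementary event has probability at most $4\lambda d\kappa^{-8}$. By \eqref{eq:Dbound}, $\tr(\bar A^{-1}\Delta^2)\le6\kappa^6$ always. Hence
\begin{equation}\label{eq:Delta}
\bE\tr(\bar A^{-1}\Delta^2)\le8\Lambda D+24\lambda d\kappa^{-2}\le C\lambda^2\ell^4d\delta.
\end{equation}

\textbf{Step 6: Conclusion.} Write $X=\rho Z+\zeta$, where $\zeta\sim\cN(0,\delta I_d)$ is independent of $Z$. Given $Z$, the vector $m-\bar m-\bar A\zeta$ is centered, and its Jacobian in $\zeta$ is $\Delta$. We have $\Law(Y|X,Z)=\Law(Y|X)$ and $\bE\tr(\bar A^{-1}A)=d$. The Gaussian Poincar\'e inequality then yields
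\begin{align*}
\bE\KL\big(\Law(Y|X,Z)\,\|\,\cN(\bar m+\bar A\zeta,\eps\bar A)\big)
&=D+\frac1{2\eps}\bE\big|\bar A^{-1/2}(m-\bar m-\bar A\zeta)\big|^2\\
&\le D+\frac\delta{2\eps}\bE\tr(\bar A^{-1}\Delta^2)\le C\ell^5d\delta.
\end{align*}
Average both arguments over $\zeta$. By convexity of the divergence, the same bound holds for $\bE\KL(\Law(Y|Z)\|\cN(\bar m,\eps\bar A+\delta\bar A^2))$. Among Gaussian laws, the divergence from $\Law(Y|Z)$ is smallest for the one with the same mean and covariance. \qed

\subsection{Proof of Proposition~\ref{prop:tail}}\label{sec:tail}

\begin{lemma}\label{lem:gap}
For all $g\in L^2(f)$ and $u\in L^2(\gamma)$,
$$\Var g(Y)\le\frac\lambda\eps\,\bE\Var(g(Y)|X),\qquad\Var u(X)\le\frac\lambda\eps\,\bE\Var(u(X)|Y).$$
\end{lemma}

\begin{proof}
Let $g_0$ be bounded and centered under $f$. Set $u(x)=\bE[g_0(Y)|X=x]$ and $g(y)=\bE[u(X)|Y=y]=:\mathsf Qg_0(y)$. Differentiating the conditional densities gives
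$$\eps\nabla u(X)=\Cov(g_0(Y),Y|X),\qquad\eps\nabla g(Y)=\Cov(u(X),X|Y).$$
The first identity and the Cauchy--Schwarz inequality imply
\begin{equation}\label{eq:cs}
\ps{(W-I_d)^{-1}\nabla u,\nabla u}=\eps\ps{A^{-1}\nabla u,\nabla u}\le\Var(g_0(Y)|X).
\end{equation}
Define
$$s:=\bE[\ps{W^{-1}\nabla u,\nabla u}|Y]-\Var(u(X)|Y),\qquad v:=\bE[W^{-1}\nabla u|Y].$$
For $a\in\bR^d$, apply the Brascamp--Lieb inequality to $u(x)-\ps{a,x}$ under the law of $X$ given $Y$. Dropping $\Var(\ps{a,X}|Y)\ge0$ and using $W^{-1}\preceq I_d$, we get $2\ps{a,v-\eps\nabla g}-|a|^2\le s$. Optimizing over $a$ gives $|v-\eps\nabla g|^2\le s$.

Since $W^{-1}+W^{-2}\preceq(W-I_d)^{-1}$, it follows from \eqref{eq:cs} that
\begin{align*}
\tfrac12\eps^2\bE|\nabla g|^2&\le\bE|v|^2+\bE s\le\bE\ps{(W^{-1}+W^{-2})\nabla u,\nabla u}-\bE\Var(u|Y)\\
&\le\bE\Var(g_0|X)-\bE\Var(u|Y)=\|g_0\|_2^2-2\|u\|_2^2+\|g\|_2^2=\|g_0-g\|_2^2.
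\end{align*}
The last equality uses $\bE[g_0g]=\|u\|_2^2$. The Poincar\'e inequality now gives $\|g\|_2\le\eps^{-1}\sqrt{2C_P}\|g_0-g\|_2$. Hence $\|g_0\|_2\le(\lambda/\eps)\|g_0-\mathsf Qg_0\|_2$, and by density this holds for all centered $g_0\in L^2(f)$.

Now $\mathsf Q=\mathsf K^*\mathsf K$, where $\mathsf K$ is the contraction $g\mapsto\bE[g(Y)|X]$. So the spectrum of $\mathsf Q$ on centered functions lies in $[0,1-\eps/\lambda]$. On centered functions we thus have $\|\mathsf K\|^2=\|\mathsf K^*\|^2\le1-\eps/\lambda$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Gaussian integration by parts gives $\bE A=\bE[m(X)X^\top]=\bE[YX^\top]$. This matrix is at most $I_d$ by isotropy. Lemma~\ref{lem:gap} with linear $g$ gives $\bE A\succeq\lambda^{-1}I_d$.

Fix $t\ge2$. Let $F=(A-t)_+$ and $\Psi(t)=\bE\|F\|^2$, and let $\Pi$ be the projection on the range of $F$. Then $\bE\Pi\preceq\bE A/t\preceq I_d/2$. Consequently
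$$\|\bE F\|^2=\bE\ps{F,\Pi\,\bE F}\le\Psi(t)^{1/2}\big(\tfrac12\|\bE F\|^2\big)^{1/2},$$
so that $\bE\|F-\bE F\|^2\ge\Psi(t)/2$.

Write $A',F'$ for the values at $X'$. The positive part is the projection on a convex cone, so $\|F-F'\|^2\le\ps{F-F',A-A'}$. By Lemma~\ref{lem:gap}, exchangeability of $(X,X')$ and \eqref{eq:sub},
$$\tfrac12\Psi(t)\le\frac\lambda{2\eps}\bE\|F-F'\|^2\le\frac\lambda\eps\bE\ps{F,A-A'}\le\lambda\,\bE\tr F=-\frac\lambda2\Psi'(t).$$
In particular $\Psi(2)\le2\lambda\bE\tr A\le2\lambda d$. Integrating the differential inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:info}}\label{sec:info}

Let $T$ be the Brenier map from $\gamma$ to $f$ and $\Gamma:=\nabla T$. By (T3), $\kappa^{-1/2}I_d\preceq\Gamma\preceq\kappa^{1/2}I_d$. For $X\sim\gamma$, define
$$X_t:=(1-t)X+tT(X),\qquad J:=\int_0^1\sJ(X_t)\,dt,\qquad\Theta:=\bE\tr\Gamma(X)^{-1}.$$
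For any smooth Lipschitz vector field $v$, integration by parts under $f$ gives
\begin{equation}\label{eq:ibp}
\bE\ps{\nabla V(T(X)),v(X)}=\bE\tr(\Gamma^{-1}\nabla v).
\end{equation}
The proposition follows by combining the next three lemmas.

\begin{lemma}\label{lem:fisher}
$J\le(32+\ell)\Theta+2d$.
\end{lemma}

\begin{proof}
Let $\cL g:=\tr(\Gamma^{-1}\nabla^2g)-\ps{\nabla V(T),\nabla g}$. By \eqref{eq:ibp}, $\bE[g_1\cL g_2]=-\bE\ps{\Gamma^{-1}\nabla g_1,\nabla g_2}$ whenever $g_1,g_2$ are smooth and one has compact support. Differentiating $\log\det\Gamma=V(T)-|x|^2/2+\text{const}$ twice gives
$$\cL\Gamma_{ij}=\tr(\Gamma^{-1}\partial_i\Gamma\,\Gamma^{-1}\partial_j\Gamma)+(\Gamma\,\nabla^2V(T)\,\Gamma-I_d)_{ij}.$$
Fix $u>0$, and let $M=(\Gamma+u)^{-1}$ and $g=\log\det(\Gamma+u)$. At a given point, use an orthonormal basis in which $\Gamma$ is diagonal with entries $\nu_a$. Put $\mu_a=1/(\nu_a+u)$ and $\Gamma_{abc}=\partial_c\Gamma_{ab}$, a fully symmetric tensor. Since $1/\nu_a\ge\mu_a$ and $1/\nu_b-\mu_b\ge u\mu_b^2$, the chain rule yields
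$$\cL g\ge-\tr M+\sum_{a,b,c}\Gamma_{abc}^2\Big(\frac{\mu_c}{\nu_a\nu_b}-\frac{\mu_b\mu_c}{\nu_a}\Big)\ge-\tr M+uS_u,\qquad S_u:=\sum_{a,b,c}\Gamma_{abc}^2\,\mu_a\mu_b^2\mu_c.$$
Let $\chi_j=\chi(\cdot/j)$, where $0\le\chi\le1$ is a smooth compactly supported function equal to $1$ near $0$. Since $\nabla V(T)$ grows at most linearly, $\cL\chi_j$ is uniformly bounded and tends to $0$ pointwise. As $g$ is bounded, $\bE[\chi_j\cL g]=\bE[g\cL\chi_j]\to0$. Fatou's lemma gives $u\,\bE S_u\le\bE\tr M$. In particular $\nabla\Gamma$ and $\nabla M$ belong to $L^2(\gamma)$.

Let $Y_u=T(X)+uX$, a diffeomorphic image of $X$. For a test function $h$ and a basis vector $e$,
$$\bE\,\partial_eh(Y_u)=\bE\ps{\nabla_x[h(Y_u)],Me}=\bE[h(Y_u)\,\nabla^*(Me)].$$
So the components of the score of $Y_u$ are the $-\nabla^*(Me)$. In the basis above, $\partial_aM_{bc}=-\mu_b\mu_c\Gamma_{abc}$. By (T5),
$$\sJ(Y_u)=\bE\tr M^2+\bE\sum_{a,b,c}\partial_aM_{bc}\,\partial_bM_{ac}=\bE\tr M^2+\bE S_u\le\frac2u\bE\tr M\le\frac2u\min\Big(\Theta,\frac du\Big).$$
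For $u\le u_0:=\kappa^{-1/2}$, each $\mu_a$ is at most twice its value at $u_0$. Hence $\sJ(Y_u)\le16\,\sJ(Y_{u_0})\le32\Theta/u_0$. Finally, $X_t=tY_u$ with $u=(1-t)/t$, so $J=\int_0^\infty\sJ(Y_u)du$. Splitting this integral at $u_0$ and at $1$ gives the bound.
\end{proof}

\begin{lemma}\label{lem:cost}
$\int_0^\delta r(\eps)d\eps\le\delta^2J/8$. Moreover $\bE\Gamma\succeq\lambda^{-1}I_d$.
\end{lemma}

\begin{proof}
Let $\cS(\eps)$ be the optimal value in (T2), and $\cS(0)=\bE\ps{X,T(X)}$. Fix $\eps\in(0,1]$ and define
$$\Phi_1(y):=\tfrac12|y|^2-\psi(y)-\eps V(y),\qquad\Phi_t(x):=\eps\log\bE\exp\big(\Phi_1(x+\sqrt{\eps(1-t)}\,\xi)/\eps\big).$$
The equation for $\phi$ in (T2) gives $\Phi_0(x)=\phi(x)-\frac12|x|^2-\frac{d\eps}2\log(2\pi\eps)$. The heat equation gives $\partial_t\Phi_t=-\frac12|\nabla\Phi_t|^2-\frac\eps2\tr\nabla^2\Phi_t$.

The eigenvalues of $I_d-\nabla^2\Phi_1=B+\eps\nabla^2V$ lie in a fixed interval $[\omega_-,\omega_+]\subset(0,\infty)$. By (T1), those of $\nabla^2\Phi_t$ lie between the two values $(1-\omega_\pm)/(t+(1-t)\omega_\pm)$. They are thus bounded uniformly in $(t,x)$, which justifies the differentiation and the integration by parts that follow.

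Let $v=T(X)-X$, and let $s_t$ be the score of $X_t$ evaluated at $X_t$. Then
$$\frac d{dt}\bE\Phi_t(X_t)=\bE\Big[\ps{\nabla\Phi_t,v+\tfrac\eps2s_t}-\tfrac12|\nabla\Phi_t|^2\Big]\le\tfrac12\bE|v+\tfrac\eps2s_t|^2.$$
We have $\frac12\bE|v|^2=d-\cS(0)$ and
$$\bE\ps{v,s_t}=-\bE\tr\big((\Gamma-I_d)(t\Gamma+1-t)^{-1}\big)=-\frac d{dt}\sH(X_t).$$
Integrate over $[0,1]$, using $\cS(\eps)=\int\phi\gamma+\int\psi f$ and $\int Vf=\sH(f)$. This gives
\begin{equation}\label{eq:cost}
\cS(0)-\cS(\eps)\le\frac\eps2\big(\sH(f)+\sH(\gamma)\big)-\frac{d\eps}2\log(2\pi\eps)+\frac{\eps^2}8J.
\end{equation}
The function $\cS$ is convex and at most $\cS(0)$, and $-\sI_\eps$ is a subgradient at $\eps$. Thus $\int_0^\delta\sI_\eps\,d\eps\le\cS(0)-\cS(\delta)$. Since $\int_0^\delta\log(2\pi e\eps)d\eps=\delta\log(2\pi\delta)$, the first claim follows from \eqref{eq:cost}.

By Lemma~\ref{lem:fisher}, $J<\infty$, so \eqref{eq:cost} also shows that $\cS(\eps)\to\cS(0)$ as $\eps\to0$. The marginals are fixed, so the entropic couplings are tight and $YX^\top$ is uniformly integrable. Every limit point therefore maximizes $\bE\ps{X,Y}$, and equals the law of $(X,T(X))$. It follows that $\bE[YX^\top]\to\bE[T(X)X^\top]=\bE\Gamma$. Proposition~\ref{prop:tail} gives the second claim.
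\end{proof}

\begin{lemma}\label{lem:inverse}
$\Theta\le C\lambda\ell^2d$.
\end{lemma}

\begin{proof}
For $\rho\in[0,1]$, let $p(\rho):=\rho\,\bE\tr(\Gamma^{-1}P_\rho\Gamma)\ge0$. Apply \eqref{eq:ibp} to $v=P_\rho T-T$. By convexity of $V$ and Jensen's inequality,
$$p(\rho)-d=\bE\ps{\nabla V(T),P_\rho T-T}\le\bE V(P_\rho T)-\bE V(T)\le0.$$
The Hermite expansion gives $p(\rho)=\sum_{j\ge1}a_j\rho^j$, with
$$a_1=\tr\big(\bE[\Gamma^{-1}]\,\bE\Gamma\big),\qquad\sum_j|a_j|\le\|\Gamma^{-1}\|_{L^2(\gamma)}\|\Gamma\|_{L^2(\gamma)}\le\kappa d.$$
The truncation of this series at degree $j_0=\lceil\log_2\kappa\rceil$ is therefore bounded by $2d$ on $[0,1/2]$. By (T9), $a_1\le8j_0^2d$. By Lemma~\ref{lem:cost}, $a_1\ge\Theta/\lambda$.
\end{proof}

\subsection{Proof of the upper bounds in Theorems~\ref{th:policy} and~\ref{th:threshold}}\label{sec:upper}

In this subsection $f$ satisfies Assumption~\ref{hyp:lc}.

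\begin{prop}\label{prop:cover}
We have $\KL(f\|q_{\rm s})\le CLd$. For $1\le k\le d$,
$$\log|\cQ_k|\le R^{k+C},\qquad\min_{q\in\cQ_k}\KL(f\|q)\le CL^6d/k.$$
\end{prop}

\begin{proof}
There are at most $(d+d^2)(d+1)^k\le R^{k+2}$ coefficients, each taking at most $3R^{k+42}$ values. This gives the bound on $|\cQ_k|$.

\emph{Smoothing.} Let $\theta=1/R$, and let $f_1$ be the density of $(Y+R^{-3}\xi)/(1-\theta)$, where $Y\sim f$ and $\xi\sim\gamma$ are independent. The event $|\xi|\le R$ has probability at least $1/2$. On this event, log-concavity gives, for all $y$,
$$f\big((1-\theta)y+R^{-3}\xi\big)\ge f(y)^{1-\theta}f(R^{-2}\xi)^\theta\ge f(y)/e.$$
Since $(1-\theta)^d\ge1/2$, we get $f\le4ef_1\le4eR^{3d}$. This bound and the second moment of $f$ give $\KL(f\|q_{\rm s})\le CLd$, which settles the case $k<160L$. Assume now that $k\ge160L$.

Let $f_2(y)\propto f_1(y)e^{-|y|^2/(2R^6)}$. Then $f\le18f_2$ on $\{|y|\le R^3\}$, and
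$$R^{-6}I_d\preceq-\nabla^2\log f_2\preceq2R^6I_d.$$
The factor applied to $f_1$ decreases in $|y|$, so $\int|y|^2f_2\le\int|y|^2f_1\le2R$. Then $\int|y|^4f_2\le R^9$ by (T1). Also by (T1), the covariance of $f_2$ lies between $R^{-6}I_d/2$ and $R^6I_d$.

The isotropic affine image of $f_2$ therefore satisfies the hypotheses of Theorem~\ref{th:structure} with $\kappa=R^{13}$ and $\delta=80L/k$. Returning to the original coordinates, we obtain $(X,Y,Z)$ with $Y\sim f_2$. Its conditional moments $\bar m=\bE[Y|Z]$ and $\Sigma=\Cov(Y|Z)$ satisfy
$$\Sigma\succeq\tau I_d,\qquad\bE\KL\big(\Law(Y|Z)\|\cN(\bar m,\Sigma)\big)\le CL^6d/k.$$

\emph{Polynomial approximation.} Let $\rho=\sqrt{1-\delta}$. The functions $\bar m$ and $S:=\bE[YY^\top|Z]$ are the images under $P_\rho$ of $\bE[Y|X]$ and $\bE[YY^\top|X]$, whose $L^2$ norms are at most $R^5$. Truncating at degree $k$ costs at most $R^5e^{-k\delta/2}=R^{-35}$ in $L^2(\gamma)$. Rounding the coefficients to the grid costs no more. We obtain admissible $\tilde m,\tilde S$ within $2R^{-35}$ of $\bar m,S$.

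The matrix $\tilde\Sigma$ is the projection of $\tilde S-\tilde m\tilde m^\top$ on a convex set containing $\Sigma=S-\bar m\bar m^\top$. Hence $\bE\|\tilde\Sigma-\Sigma\|\le C\sqrt R\,R^{-35}$. By the formula for the divergence between Gaussian laws and the concavity of $\log\det$,
$$\bE\KL\big(\cN(\bar m,\Sigma)\|\cN(\tilde m,\tilde\Sigma)\big)\le\tau^{-1}\big(\sqrt d\,\bE\|\tilde\Sigma-\Sigma\|+\bE|\tilde m-\bar m|^2\big)\le C.$$
Because $\cN(\bar m,\Sigma)$ has the same first two moments as $\Law(Y|Z)$, the last two divergences add up to $\bE\KL(\Law(Y|Z)\|\cN(\tilde m,\tilde\Sigma))$. By convexity, the mixture $\tilde q=\int\cN(\tilde m,\tilde\Sigma)\gamma$ satisfies $\KL(f_2\|\tilde q)\le CL^6d/k$.

\emph{Return to $f$.} Let $q=(q_{\rm s}+\tilde q)/2\in\cQ_k$. Then
$$\KL(f\|q)\le18\int f_2\log_+\frac{36f_2}{\tilde q}+\int_{|y|>R^3}f\log_+\frac{2f}{q_{\rm s}}.$$
The first term is at most $CL^6d/k$ by \eqref{eq:logplus}. In the second, the logarithm is at most $CLd+|y|^2/(2R)$, and the region has $f$-measure at most $R^{-5}$. So this term is at most $C$.
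\end{proof}

\begin{lemma}\label{lem:sampler}
For $\beta\in(0,1)$, a point whose law is within total variation $\beta$ of $f$ can be generated with $(R/\beta)^C$ evaluations of $f_u$.
\end{lemma}

\begin{proof}
This is known \cite{LV06}; we give a reduction to (T8) under our normalization. Let $U=\log(f_u(0)/f_u)$. Then $U\ge-R$ everywhere and $U\le R$ on $\{|x|\le1/R\}$. By (T6), $\int|U|f\le2R$. For an integer $s\ge2R$, the convex set
$$\{(x,z)\in\bR^d\times\bR^s:\ |x|\le s,\ |z|\le1-U(x)/s\}$$
lies between the centered balls of radii $1/R$ and $s+2$. A membership query costs one evaluation.

The $x$-marginal of the uniform law on this set is proportional to $\omega f$, where $\omega=e^U(1-U/s)_+^s\mathbf 1_{|x|\le s}\in[0,1]$. Since $\log(1-y)\ge-y-y^2$ for $|y|\le1/2$, we have $1-\omega\le|U|/\sqrt s+|x|/s$. The marginal is thus within total variation $\int(1-\omega)f\le3R/\sqrt s$ of $f$. Take $s=\lceil(6R/\beta)^2\rceil$ and apply (T8) with accuracy $\beta/2$.
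\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:policy}]
Let $2\le n\le e^d$ and $1\le k\le d$. Suppose first that the $Y_i$ have law exactly $f$. The product $\prod_{j<N}\hat q_j(Y_{j+1})$ equals $|\cQ_k|^{-1}\sum_q\prod_{i\le N}q(Y_i)$. Hence, by convexity,
\begin{equation}\label{eq:agg}
\bE\KL(f\|\hat q)\le\frac1N\sum_{j<N}\bE\KL(f\|\hat q_j)\le\min_{q\in\cQ_k}\KL(f\|q)+\frac{\log|\cQ_k|}N\le CL^6\frac dk.
\end{equation}
Since $\hat q\ge q_{\rm s}/2$, we always have $0\le\KL(f\|\hat q)\le CLd$. The actual sample is within total variation $R^{-2}$ of an exact one, which changes the expectation by at most $C$.

By Lemma~\ref{lem:sampler}, the number of auxiliary steps is at most $R^{C_1k}$ for a universal $C_1\ge1$. Take $k=\lfloor\log n/(2C_1L)\rfloor\le d$, so that this number is at most $\sqrt n$. If $k=0$, skip lines 1 and 2 and take $\hat q=q_{\rm s}$. In both cases
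\begin{equation}\label{eq:upper}
\bE\KL(f\|\hat q)\le CL^7d/\log n.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold} i)]
We may assume $c_f=1$. There are $n_s\ge n-\sqrt n\ge n/4$ sampling steps. Let $\hat I(h)=n_s^{-1}\sum_iw_ih(X_i)$. Condition on $\hat q$, and split each weight according to whether it exceeds $\sqrt n$. The truncated weights have second moment at most $\sqrt n$. By Markov's inequality and \eqref{eq:logplus},
$$\bE\big[|\hat I(h)-\mu(h)|\,\big|\,\hat q\big]\le2n^{-1/4}+2\int_{f>\sqrt n\,\hat q}f\le2n^{-1/4}+\frac{4(\KL(f\|\hat q)+1)}{\log n}.$$
By \eqref{eq:upper}, the expectation of the right side is at most $CL^7d/\log^2n$. To conclude, note that $\hat c_n=\hat I(1)$ and $|\hat\mu_n(h)-\hat I(h)|\le|\hat I(1)-1|$.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{prop}\label{prop:lower}
There is a universal $c_1>0$ with the following property. For $2\le n\le e^{d/14}$, there is a random target, always satisfying Assumptions~\ref{hyp:lc} and~\ref{hyp:lip}, such that every density $q$ computed from at most $n$ adaptive evaluations satisfies
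$$\bE\int\sqrt{fq}\le\exp(-c_1d/\log n).$$
\end{prop}

\begin{proof}
\emph{The target.} Let $p=\lceil4\log(4n)\rceil\le14\log n\le d$ and $a=\sqrt p/4$. Let $\mathcal P$ be a homogeneous Poisson process on $\bR^p$, with one point on average in a ball of radius $a$. Define
$$U(x):=\tfrac12\max_{y\in\mathcal P}\big(a^2-|x-y|^2\big)_+.$$
Then $0\le U\le p/32$, and $U$ is $a$-Lipschitz. The function $|x|^2/2+U(x)$ is convex, since it is the supremum of $|x|^2/2$ and of affine functions. The value $U(x)$ depends only on the points of $\mathcal P$ within distance $a$ of $x$. Since $(1-1/p)^{p/2}\ge1/2$,
\begin{equation}\label{eq:poisson}
\bP(U(x)=0)=e^{-1},\qquad\bP(U(x)\ge1/32)\ge1-e^{-1/2}.
\end{equation}

Take $K=\lfloor d/p\rfloor\ge d/(28\log n)$ disjoint blocks $x^{(1)},\dots,x^{(K)}$ of $p$ coordinates, and independent copies $U_j$ of $U$. Set
$$f_u(x):=\exp\Big(-\frac{|x|^2}2-\sum_{j=1}^KU_j(x^{(j)})\Big).$$
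Since $f\le e^{d/32}\gamma$, Jensen's inequality gives $\int|x|^2f\le4\log\int e^{|x|^2/4}f\le2d$. The other conditions in Assumptions~\ref{hyp:lc} and~\ref{hyp:lip} follow from the bounds on $U$. The density $f$ is the product of the block densities $f_j\propto\gamma e^{-U_j}$ and of a standard Gaussian density on the remaining coordinates.

\emph{Reduction to one block.} At an evaluation point $x$, reveal for each $j$ all points of the $j$th process within distance $a$ of $x^{(j)}$. This determines $f_u(x)$. Let $\mathcal G$ be generated by the revealed information and the randomness of the scheme. By induction on the evaluations, conditionally on $\mathcal G$ the processes remain independent, and each is Poisson outside its revealed balls.

Let $U_j',f_j'$ be conditionally independent copies of $U_j,f_j$ given $\mathcal G$. Since $q$ is $\mathcal G$-measurable, the Cauchy--Schwarz inequality gives
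\begin{equation}\label{eq:blocks}
\bE\Big[\int\sqrt{fq}\,\Big|\,\mathcal G\Big]^2\le\int\bE\big[\sqrt f\,\big|\,\mathcal G\big]^2=\prod_{j=1}^K\bE\Big[\int\sqrt{f_jf_j'}\,\Big|\,\mathcal G\Big].
\end{equation}
It suffices to show that each factor is at most $1-c$.

\emph{One block.} Let $O\subset\bR^p$ be the set of points at distance more than $2a$ from the $j$th blocks of all evaluation points. Any ball of radius $2a=\sqrt p/2$ has Gaussian measure at most $(e^{3/4}/4)^{p/2}\le e^{-p/4}\le1/(4n)$, by the Chernoff bound for the centered ball. Hence the set of pairs $x,x'\in O$ with $|x-x'|>2a$ has $\gamma\otimes\gamma$-measure at least $1/4$.

Let $E=\{x\in O:U_j(x)=0,\ U_j'(x)\ge1/32\}$, and define $E'$ by exchanging $U_j$ and $U_j'$. For a pair as above, the events $x\in E$ and $x'\in E'$ involve disjoint unrevealed balls. By \eqref{eq:poisson},
$$\bE[\gamma(E)\gamma(E')|\mathcal G]\ge\tfrac14e^{-2}(1-e^{-1/2})^2.$$
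The normalizing constants $z=\int\gamma e^{-U_j}$ and $z'=\int\gamma e^{-U_j'}$ are at most $1$. If $z\le z'$, then $\sqrt{f_j}-\sqrt{f_j'}\ge(1-e^{-1/64})\sqrt\gamma$ on $E$. Otherwise the symmetric inequality holds on $E'$. In both cases
$$1-\int\sqrt{f_jf_j'}=\frac12\int\Big(\sqrt{f_j}-\sqrt{f_j'}\Big)^2\ge\frac12(1-e^{-1/64})^2\,\gamma(E)\gamma(E').$$
Taking conditional expectations bounds each factor in \eqref{eq:blocks} by $1-c$.
\end{proof}

Both $\KL(f\|q)$ and $\KL(q\|f)$ are at least $-2\log\int\sqrt{fq}$. By Jensen's inequality, their means under the random target are at least $2c_1d/\log n$. This proves the lower bounds in Theorems~\ref{th:policy} and~\ref{th:md}.

For Theorem~\ref{th:threshold} ii), note that at a sampling step the mean of $\sqrt{w_{i+1}/c_f}$ given the target and the past is $\int\sqrt{fq_i}$. By subadditivity of the square root,
\begin{equation}\label{eq:root}
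\bE\Big(\sum_{i=1}^nw_i/c_f\Big)^{1/2}\le n\,e^{-c_1d/\log n}\le e^{-2c\sqrt d}
\end{equation}
whenever $n\le e^{c\sqrt d}$, with $c\le1/14$ and $3c^2\le c_1$. Fix a realization of the target for which the conditional expectation satisfies the same bound, and apply Markov's inequality. \qed

\subsection{Proof of the upper bound in Theorem~\ref{th:md}}

Norms and inner products are those of $L^2(\gamma;\bR^d)$. For $n\ge R^C$ we have $k\ge1$, so $T_0\in\mathcal C_k$. By (T7), $\mathcal C_k$ is closed and convex, and $\cE$ is convex and lower semicontinuous on it. The iterates are thus well defined. The moment constraint gives $\cE\ge-CLd$ on $\mathcal C_k$.

Let $V_b(y)=\bE V(y+b\xi)$ and $F(T)=\bE V_b(T(Z))$. The functional $F$ is convex, with gradient $\nabla V_b\circ T$. Adding independent noise increases entropy, so
\begin{equation}\label{eq:elbo}
\KL(q_T\|f)\le F(T)+\cE(T).
\end{equation}
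On $\mathcal C_k$, Assumption~\ref{hyp:lip} gives $\|\nabla F(T)\|\le CR^2$ and $F(T)\le\bE V(T(Z))+C$.

\textbf{Step 1: A good element of $\mathcal C_k$.} Let $T_f$ be the Brenier map from $\gamma$ to $f$. Set $\rho=e^{-3L/(k+1)}$ and $T^*=P_\rho T_f$. Then $\|T^*-\Pi_kT^*\|\le\rho^{k+1}\sqrt R\le R^{-2}$. Together with (T6) and (T7), this shows that $T^*\in\mathcal C_k$.

Let $X=\rho Z+\sqrt{1-\rho^2}\,\xi$. The map $T^*$ is the average over $\xi$ of the maps $Z\mapsto T_f(X)$, each the gradient of a convex function. Jensen's inequality gives $\bE V(T^*(Z))\le\sH(f)$, and
$$\cE(T^*)\le-\sH(T_f(X)|\xi)\le-\sH(f)+\sI(X;\xi)=-\sH(f)+d\log(1/\rho).$$
Hence
\begin{equation}\label{eq:star}
F(T^*)+\cE(T^*)\le3Ld/(k+1)+C\le CL^2d/\log n.
\end{equation}

\textbf{Step 2: The stochastic gradients.} By Gaussian integration by parts, the mean of $G_i$ given the past is $\Pi_k\nabla F(T_i)$. Since $\|(\mathrm{Id}-\Pi_k)(T_i-T^*)\|\le2R^{-2}$, convexity of $F$ gives
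$$\bE F(T_i)-F(T^*)\le\bE\ps{G_i,T_i-T^*}+C.$$
By (T5), $\|\mathsf k(Z,Z)\|_{L^2}\le3^k(d+1)^k\le R^{2k}\le n^{1/4}$. With $X$ as in the algorithm, $\|G_i\|^2=b^{-2}(V(X)-V(0))^2|\xi|^2\mathsf k(Z,Z)$ and $|V(X)-V(0)|\le R(1+|X|)^2$. The $L^8$ constraint and the Cauchy--Schwarz inequality give $\bE\|G_i\|^2\le R^Cn^{1/4}$.

\textbf{Step 3: Summation.} Strong convexity of the problem defining $T_{i+1}$, followed by Young's inequality, yields
$$\ps{G_i,T_i-T^*}+\cE(T_{i+1})-\cE(T^*)\le\frac{\|T_i-T^*\|^2-\|T_{i+1}-T^*\|^2}{2\eta}+\frac\eta2\|G_i\|^2.$$
Sum over $0\le i<n$, the last iteration being used only in the analysis. We obtain
$$\frac1n\sum_{i<n}\bE\big[F(T_i)+\cE(T_i)\big]\le F(T^*)+\cE(T^*)+C+\frac{CR^2}{\sqrt n}+\frac{R^C}{n^{1/4}}+\frac{CLd}n.$$
The last three terms are bounded when $n$ exceeds a large enough power of $R$. The result follows from \eqref{eq:elbo}, \eqref{eq:star} and convexity of the divergence. \qed

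\subsection{Proofs of Corollary~\ref{cor:density} and Proposition~\ref{prop:kernel}}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
The upper bound follows from \eqref{eq:agg} with the same choice of $k$. For the lower bound, Lemma~\ref{lem:sampler} simulates the whole sample within total variation $1/4$, using $n'=\lceil n^C\rceil\le e^{d/14}$ evaluations. Apply Proposition~\ref{prop:lower} with budget $n'$, then Markov's inequality. With probability at least $1/2$ under the true sample, $\int(f\hat f)^{1/2}\le4e^{-c_1d/\log n'}$. On this event $\KL(f\|\hat f)\ge2c_1d/\log n'-2\log4$. This is at least $c_1d/\log n'$ when $n\le e^{cd}$ with $c$ small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
For $s\in\{-1,1\}^d$, let $f_s$ be the uniform density on $\prod_js_j[-1,2]$. It satisfies Assumption~\ref{hyp:lc}. Let $\theta$ be the supremum of the affinities between the uniform density on $[-1,2]$ and Gaussian densities on $\bR$. The affinity is continuous in the mean and variance, and tends to $0$ when these leave every compact subset of $\bR\times(0,\infty)$. So the supremum is attained, and $\theta<1$.

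Conditional laws of a Gaussian vector are Gaussian. Integrating one coordinate at a time therefore gives $\int\sqrt{f_sg}\le\theta^d$ for every Gaussian density $g$ on $\bR^d$. For independent uniform $s,s'$, the Cauchy--Schwarz inequality gives
$$\bE\int\sqrt{f_sq_0}\le\Big(\bE\int\sqrt{f_sf_{s'}}\Big)^{1/2}=(5/6)^{d/2}.$$
Fix $s$ with $\int\sqrt{f_sq_0}\le(5/6)^{d/2}$. Every admissible policy then satisfies $\int\sqrt{f_sq_i}\le n\theta^d+(5/6)^{d/2}$. We conclude as in \eqref{eq:root}.
\end{proof}

\section{Technical results}\label{app:tech}

The following known results are used without proof.

\begin{enumerate}[(T1)]
\item \emph{Brascamp--Lieb and Cram\'er--Rao inequalities} (see \cite{CP}). Let $X$ have density $e^{-U}$, with $U$ smooth and $\nabla^2U$ bounded between two positive multiples of $I_d$. Then $\Var g(X)\le\bE\ps{(\nabla^2U)^{-1}\nabla g,\nabla g}$ for smooth square-integrable $g$, and $(\bE\nabla^2U)^{-1}\preceq\Cov X\preceq\bE[(\nabla^2U)^{-1}]$.

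\item \emph{Entropic transport} \cite[Section~2]{CP}. Let $f$ be as in Theorem~\ref{th:structure} and $\eps>0$. The maximum $\cS(\eps)$ of $\bE\ps{X,Y}-\eps\sI(X;Y)$ over couplings of $\gamma$ and $f$ is attained at a unique coupling. It has density $e^{(\ps{x,y}-\phi(x)-\psi(y))/\eps}\gamma(x)f(y)$, with $\phi,\psi$ smooth and convex. For every $x$, $e^{\phi(x)/\eps}=\int e^{(\ps{x,y}-\psi(y))/\eps}f(y)dy$, and symmetrically for $\psi$. Moreover $\cS(\eps)=\int\phi\gamma+\int\psi f$.

\item \emph{Brenier map.} If $f$ has a finite second moment, $\bE\ps{X,Y}$ is maximized by a unique coupling $(X,T(X))$ of $\gamma$ and $f$, where $T$ is the gradient of a convex function. For $f$ as in Theorem~\ref{th:structure}, $T$ is a smooth diffeomorphism \cite{CF}, and $\kappa^{-1/2}I_d\preceq\nabla T\preceq\kappa^{1/2}I_d$ \cite{Caf}.

\item \emph{Poincar\'e inequality} \cite{Kla}. If $Y$ is isotropic and log-concave in $\bR^d$, $d\ge2$, then $\Var g(Y)\le C\log d\;\bE|\nabla g(Y)|^2$ for all locally Lipschitz $g$.

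\item \emph{Gaussian space.} We have $P_\rho H_\alpha=\rho^{|\alpha|}H_\alpha$, $\nabla P_\rho=\rho P_\rho\nabla$ and $\|H_\alpha\|_{L^4(\gamma)}^2\le3^{|\alpha|}$. Let $\nabla^*v=\ps{x,v}-\operatorname{div}v$. If $v,\nabla v\in L^2(\gamma)$, then $\bE(\nabla^*v)^2=\bE|v|^2+\bE\sum_{a,b}\partial_av_b\,\partial_bv_a$.

\item \emph{Log-concave moments.} If $Y$ has log-concave density $e^{-V}$, then $\bE V(Y)\le\inf V+d$. By Borell's lemma, $(\bE|Y|^8)^{1/8}\le C_0(\bE|Y|^2)^{1/2}$ for a universal constant $C_0$.

\item \emph{Convexity of entropy} \cite[Section~9.3]{AGS}. The gradients of convex functions form a closed convex cone in $L^2(\gamma;\bR^d)$. On this cone, $T\mapsto-\sH(T(Z))$, with value $+\infty$ when $T(Z)$ has no density, is convex and lower semicontinuous.

\item \emph{Sampling convex sets} \cite{DFK,LV06}. Suppose that a convex set in $\bR^p$ lies between the centered balls of known radii $r_1<r_2$. A point within total variation $\beta$ of its uniform law can be generated with a number of membership queries polynomial in $p$, $r_2/r_1$ and $1/\beta$.

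\item \emph{Markov's inequality for polynomials.} If $p$ is a polynomial of degree at most $j$, then $|p'(0)|\le4j^2\max_{[0,1/2]}|p|$.
\end{enumerate}

\end{document}
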